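\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sw}{\operatorname{SW}}
\newcommand{\w}{\operatorname{W}}
\newcommand{\SJ}{\operatorname{SJ}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\ext}{T^{\mathrm{ext}}}

\title{The empirical sliced Wasserstein distance under the null hypothesis:\\ limit laws and uniform inference}
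\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $p>1$, the known central limit theorems for the empirical sliced Wasserstein cost degenerate when the two populations are equal. We find the limit laws in this case, for one and two samples and in every dimension. Under a Hardy-type condition, which for $p=2$ holds for every log-concave density and every density with a Poincar\'e inequality, the standardized cost always converges, and a single integral decides the limit. If the integral is finite, the fluctuations have order $n^{-p/2}$ and the limit is an explicit functional of a Brownian bridge indexed by half-spaces. If it is infinite, the fluctuations are larger and asymptotically normal. No continuity or monotonicity of the projected densities is needed. For arbitrary atomless laws we give a necessary and sufficient condition for convergence without centering. For $p=2$, the sliced goodness-of-fit test detects root-$n$ alternatives exactly when the integral is finite; for the density proportional to $e^{-\|x\|}$ this happens if and only if $d\ge4$. Finally, we construct confidence intervals that are valid uniformly across the diagonal $P=Q$ and uniformly in the dimension.
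\end{abstract}

\section{Introduction}

The Wasserstein distance $\w_p$ compares probability measures through the cost of moving one onto the other. In high dimension it is expensive to compute and slow to estimate. A popular substitute is the sliced distance \cite{BRPP15}, defined by
\[
\sw_p^p(P,Q)=\int_{\Sd}\w_p^p(P^\theta,Q^\theta)\,d\sigma(\theta),
\]
where $P^\theta$ is the law of $\langle\theta,X\rangle$ for $X\sim P$, and $\sigma$ is the uniform law on the sphere. Rodr\'iguez-V\'itores, del Barrio and Loubes \cite{RBL25} proved, for $p>1$ and without assuming compact support, that
\begin{equation}\label{eq:source}
\sqrt n\bigl(\sw_p^p(P_n,Q)-\sw_p^p(P,Q)\bigr)\rightsquigarrow N(0,v_{P,Q}^2)
\end{equation}
under moment and regularity conditions, together with a two-sample version. The variance $v_{P,Q}^2$ is zero when $P=Q$. Thus \eqref{eq:source} gives no limit law under the null hypothesis of goodness-of-fit and two-sample tests, and it does not justify confidence intervals when $P$ is close to $Q$. The authors leave this case, and an inference theory that includes it, as an open problem. It is the subject of this paper.

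Two features make the null case hard. First, the leading term involves the reciprocals of the projected densities, and is often not integrable in the tails. For a Gaussian law, $n\sw_2^2(P_n,P)$ is not even tight. Second, the quantile processes of all directions are built from one sample. The one-dimensional theory represents order statistics by sums of exponential variables, and this representation is not available for several directions at once.

\subsection*{Related work}

For $p>1$, the limit theorems for sliced costs in \cite{MBW22,XN22,GKRS24,RBL25} are of first order and degenerate at $P=Q$. Null limits are known for $p=1$ \cite{GKRS24,XH22} and on finite spaces \cite{OI24}. Manole, Balakrishnan and Wasserman \cite{MBW22} gave finite-sample confidence intervals for a trimmed sliced distance that remain valid at $P=Q$. Permutation tests are studied in \cite{TS25}, and minimax rates in \cite{Tra26}.

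The closest earlier results are one-dimensional. Cs\"org\H o and Horv\'ath \cite{CH90} studied $L^p$ norms of weighted quantile processes. For $p=2$, del Barrio, Gin\'e and Utzet \cite{BGU05} obtained second-chaos limits under a Hilbert--Schmidt condition, and normal or other limits for heavier tails. These works assume smoothness, monotonicity or regular variation of the density in the tails; see also \cite[Section 2.3]{BGLR25}. Bobkov and Ledoux \cite{BL19} characterized the laws on the line for which $\E\w_p^p(P_n,P)=O(n^{-p/2})$. For the unsliced quadratic cost, null limits were recently found for the uniform law on the torus \cite{FM26,Fen26}.

\subsection*{Contributions}

Our main result is Theorem~\ref{thm:main}. It shows that, under the Hardy-type condition \eqref{H}, the standardized null cost always has a limit, and that one integral $\I_p(P)$ decides which of two limits occurs. For $p=2$ this settles the null problem for all log-concave densities, with no further hypothesis. To our knowledge the theorem is new in this generality even for $d=1$.

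Theorem~\ref{thm:nec} concerns arbitrary atomless laws. It characterizes convergence without centering, and shows that $\I_p(P)<\infty$ is necessary for the rescaled variance to stay bounded. Section~\ref{sec:examples} identifies the limit for Gaussian laws and shows that the dichotomy governs the local power of the test. It also exhibits a phase transition in the dimension. Section~\ref{sec:ci} gives, for $p=2$, confidence intervals with uniform asymptotic coverage. Their length is that of the Wald interval based on \eqref{eq:source} when $v_{P,Q}>0$, and is $n^{-1}$ up to logarithms when $P=Q$.

The method avoids quantile processes. We write the cost as a positive mixture of convex functions of half-space counts, and replace the counts by Gaussian variables through a Lindeberg argument whose errors are summable over the scales of the tails. Convexity then bounds the second Hermite coefficients from below, and this controls all higher ones. The proofs are in the appendix.

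\subsection*{Notation}

Except in Section~\ref{sec:ci}, $P_n$ and $P_m'$ are the empirical measures of two independent samples $X_1,\dots,X_n$ and $Y_1,\dots,Y_m$ from the same law $P$ on $\R^d$. We take $2\le n\le m\le\infty$, with $P'_\infty=P$, so $m=\infty$ is the one-sample problem. Limits are taken as $n\to\infty$, with $m=m(n)$ arbitrary. Put
\[
N=\Bigl(\frac1n+\frac1m\Bigr)^{-1}\in\Bigl[\frac n2,n\Bigr],\qquad T_n=N^{p/2}\sw_p^p(P_n,P'_m),\qquad \G_n=\sqrt N(P_n-P_m').
\]
We write $\G$ for an isonormal Gaussian process on $L^2(P)$, $\rightsquigarrow$ for weak convergence, $\|\cdot\|_r$ for $L^r$ norms, and $\bar u=\min(u,1-u)$. Unless we say otherwise, the constants $c,C>0$ depend only on $p$ and on the constant $M$ in \eqref{H}.

\section{The sliced cost as a mixture over half-spaces}\label{sec:setup}

\subsection{Preliminaries}

Let $p>1$ and let $P$ be atomless. If $X,X'$ are independent with law $P$, then almost surely $\langle\theta,X-X'\rangle\ne0$ for $\sigma$-almost every $\theta$. Hence almost every $P^\theta$ is atomless. Let $F_\theta$ be its distribution function, $q_\theta$ its quantile function, and $f_\theta$ the almost everywhere derivative of $F_\theta$. For $h=(\theta,u)\in\Sd\times(0,1)$, the half-space $H_h=\{x:\langle\theta,x\rangle\le q_\theta(u)\}$ has probability $u$. Define
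\[
e_h=\frac{\one_{H_h}-u}{\sqrt{u(1-u)}},\qquad \rho(h,h')=\int e_he_{h'}\,dP,\qquad Z_n(h)=\G_ne_h,\qquad Z(h)=\G e_h .
\]
Since $|\Cov_P(\one_{H_h},\one_{H_{h'}})|\le\min(\bar u,\bar u')$, we have
\begin{equation}\label{eq:rho}
|\rho(h,h')|\le2(\bar u/\bar u')^{1/2}\qquad\text{for }\bar u\le\bar u'.
\end{equation}

Let $\mu$ be the image under $(\theta,x)\mapsto(\theta,F_\theta(x))$ of the measure
\[
\frac{\bigl(F_\theta(x)(1-F_\theta(x))\bigr)^{p/2}}{f_\theta(x)^{p-1}}\,dx\,d\sigma(\theta)\qquad\text{on }\{0<F_\theta(x)<1\},
\]
with $1/0=\infty$. Its total mass is the functional $\SJ_p(P)$ of \cite{BL19,MBW22}. The quantity that governs the fluctuations is
\[
\I_p(P)=\iint\rho(h,h')^2\,d\mu(h)\,d\mu(h').
\]
For $j\ge1$ let $\mathcal B_j=\{h:2^{-j-1}<\bar u\le2^{-j}\}$ and $\mu_j=\mu(\mathcal B_j)$. Our main hypothesis is
\begin{equation}\tag{H}\label{H}
\sup_{j\ge1}\mu_j\le M<\infty .
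\end{equation}
It is weaker than $\SJ_p(P)=\sum_j\mu_j<\infty$. It implies that $f_\theta>0$ almost everywhere on $\{0<F_\theta<1\}$. Hence $q_\theta$ is locally absolutely continuous \cite[Proposition A.17]{BL19}, and
\[
d\mu=(u(1-u))^{p/2}q_\theta'(u)^p\,du\,d\sigma(\theta).
\]

\begin{proposition}\label{prop:basic}
\begin{enumerate}[label=(\roman*)]
\item If $P$ has a density and satisfies a Poincar\'e inequality, in particular if its density is log-concave, then \eqref{H} holds for $p=2$, and $\SJ_p(P)<\infty$ for $1<p<2$.
\item $\I_p(P)\le C\sum_j\mu_j^2$. If $d=1$, then also $\I_p(P)\ge c\sum_j\mu_j^2$. Both constants are absolute.
\end{enumerate}
\end{proposition}

Suppose that \eqref{H} holds and $\I_p(P)<\infty$. Hermite expansion gives $\Cov(|Z(h)|^p,|Z(h')|^p)\asymp\rho(h,h')^2$. Therefore the limit
\[
\Lambda=\lim_{\varepsilon\downarrow0}\int_{\{\bar u\ge\varepsilon\}}\bigl(|Z(h)|^p-\E|Z(h)|^p\bigr)\,d\mu(h)
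\]
exists in $L^2$, and $\Var\Lambda\asymp\I_p(P)$. For $p=2$, the positive operator $K=\int e_h\otimes e_h\,d\mu$ on $L^2(P)$ has squared Hilbert--Schmidt norm $\I_2(P)$. If $\kappa_i$ are its nonzero eigenvalues, then
\begin{equation}\label{eq:chaos}
\Lambda=\sum_i\kappa_i(\zeta_i^2-1),\qquad \zeta_i\ \text{i.i.d. }N(0,1).
\end{equation}

\subsection{A representation through half-space counts}

Put $A_\theta(u)=P_n(H_{\theta,u})$ and $B_\theta(u)=P_m'(H_{\theta,u})$. For each $\theta$ these are independent uniform empirical distribution functions, with $B_\theta(u)=u$ if $m=\infty$. For $a<b$ we have $(b-a)^p=\iint_{a<x<y<b}p(p-1)(y-x)^{p-2}dx\,dy$. Inserting this into the quantile formula for $\w_p^p$ gives the classical expression of $\w_p^p$ through distribution functions \cite[Section 2]{BL19}. In our notation it reads
\begin{equation}\label{eq:hinge}
T_n=\int\eta\,d\nu,\qquad \eta(\theta,u,v)=\bigl(A_\theta(u)-B_\theta(v)\bigr)_++\bigl(B_\theta(u)-A_\theta(v)\bigr)_+ .
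\end{equation}
Here $\nu=\nu_\theta(du,dv)\,d\sigma(\theta)$, and $\nu_\theta$ is the image of $N^{p/2}p(p-1)(y-x)^{p-2}\one_{x<y}\,dx\,dy$ under $(u,v)=(F_\theta(x),F_\theta(y))$, restricted to $0<u\le v<1$. Under \eqref{H},
\begin{equation}\label{eq:triangle}
\nu_\theta\{a<u<v<b\}=N^{p/2}\bigl(q_\theta(b)-q_\theta(a)\bigr)^p\le N^{p/2}(b-a)^{p-1}\int_a^b(q_\theta')^p .
\end{equation}
Let $\mathcal D_j=\{(\theta,u,v):2^{-j-1}<\min(u,1-v)\le2^{-j}\}$ and $\lambda_j=N2^{-j}$.

\begin{proposition}\label{prop:blocks}
Under \eqref{H}, $\bigl\|\int_{\mathcal D_j}\eta\,d\nu\bigr\|_2\le C\min(1,\lambda_j)^c$ for all $j$. In particular, $\|T_n\|_2\le C\log n$.
\end{proposition}

\section{Limit theorems under the null}\label{sec:limits}

\subsection{Gaussian approximation}

For a measure $\alpha$ on half-spaces write $\|\alpha\|_*^2=\iint\rho^2\,d\alpha\,d\alpha=\|\int e_h\otimes e_h\,d\alpha\|^2$. This seminorm is monotone on positive measures, and $\|\mu\|_*^2=\I_p(P)$. The next proposition separates $T_n$ into a part that depends on the extreme observations and a mixture of even convex functions of the variables $Z_n(h)$.

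\begin{proposition}\label{prop:reduction}
Assume \eqref{H} and fix $L\ge1$. For all large $n$ there are a finite measure $\gamma$ on half-spaces, functions $\psi_h:\R\to\R$ and a random variable $\ext\ge0$, all depending on $n$ and $L$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\gamma$ is carried by $\{N\bar u\ge cL^4\}$, and $\gamma(\mathcal B_j)\le C$ for all $j$. Each $\psi_h$ is even and convex, with $\psi_h(0)=0$, $\psi_h(1)=1$ and $\psi_h(z)\le(1+|z|)^p$.
\item With $\widetilde T=\int\psi_h(Z_n(h))\,d\gamma(h)$, we have $\|T_n-\widetilde T-\ext\|_2\le CL^{-1/2}$.
\item Let $\varepsilon>0$. On $\{\bar u\ge\varepsilon\}$, $\gamma\to\mu$ in total variation, and
\[
\int_{\{\bar u\ge\varepsilon\}}\psi_h(Z(h))\,d\gamma\to\int_{\{\bar u\ge\varepsilon\}}|Z(h)|^p\,d\mu\quad\text{in }L^2 .
\]
Also $\gamma\{\bar u<\varepsilon\}\le C\mu\{\bar u<C\varepsilon\}$ and $\|\gamma\one_{\bar u<\varepsilon}\|_*\le C\|\mu\one_{\bar u<C\varepsilon}\|_*+CL^{-1/2}$.
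\item $\|\ext\|_2$ is bounded in $n$. If $\I_p(P)<\infty$, then $\Var\ext\to0$. If $\SJ_p(P)<\infty$, then $\E\ext\to0$.
\end{enumerate}
\end{proposition}

The mean of $\widetilde T$ can be of order $\log n$. Nevertheless, the error made by passing to Gaussian variables is small on the absolute scale.

\begin{proposition}\label{prop:invariance}
In the setting of Proposition~\ref{prop:reduction}, let $\Gamma=\int\psi_h(Z(h))\,d\gamma(h)$. Let $r\ge1$, let $|w|\le1$ with $\int w\,dP=0$, and let $\varphi\in C^3(\R^2)$ have partial derivatives of orders $1,2,3$ bounded by $1$. Then
\[
\bigl|\E\varphi(\widetilde T/r,\G_nw)-\E\varphi(\Gamma/r,\G w)\bigr|\le C\bigl(L^{-1/2}/r+N^{-1/2}\bigr),\qquad|\Var\widetilde T-\Var\Gamma|\le CL^{-1/4}.
\]
\end{proposition}

\subsection{The dichotomy}

\begin{theorem}\label{thm:main}
Let $p>1$ and $d\ge1$, and let $P$ be atomless and satisfy \eqref{H}.
\begin{enumerate}[label=(\alph*)]
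\item If $\I_p(P)<\infty$, then $T_n-\E T_n\rightsquigarrow\Lambda$ and $\Var T_n\to\Var\Lambda\in(0,\infty)$.
\item If $\I_p(P)=\infty$, then $\Var T_n\to\infty$, $\Var T_n\le C\log n$ for large $n$, and
\[
\frac{T_n-\E T_n}{\sqrt{\Var T_n}}\rightsquigarrow N(0,1).
\]
\end{enumerate}
For every bounded $w$ with $\int w\,dP=0$, the convergence holds jointly with $\G_nw\rightsquigarrow\G w$. In case (b) the two limits are independent.
\end{theorem}

The limit is the same for one and two samples, whatever the ratio $n/m$. By Proposition~\ref{prop:basic} we obtain the following statement.

\begin{corollary}
Let $P$ have a log-concave density or, more generally, a density satisfying a Poincar\'e inequality. Then the standardized variable $\sw_2^2(P_n,P_m')$ converges in law. The limit is the standardized series \eqref{eq:chaos} if $\I_2(P)<\infty$, and is $N(0,1)$ otherwise.
\end{corollary}

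\subsection{Necessary conditions}

The next result does not assume \eqref{H}. We set $\Var T_n=\infty$ if $T_n\notin L^2$.

\begin{theorem}\label{thm:nec}
Let $p>1$ and let $P$ be any atomless law.
\begin{enumerate}[label=(\alph*)]
\item The sequence $T_n$ is tight if and only if $\SJ_p(P)<\infty$. In that case $T_n\rightsquigarrow\int|Z(h)|^p\,d\mu(h)$, and the first two moments converge.
\item $\liminf_n\Var T_n\ge c\,\I_p(P)$, where $c>0$ depends only on $p$.
\end{enumerate}
\end{theorem}

On the line, $\I_p(P)<\infty$ implies \eqref{H} by Proposition~\ref{prop:basic}. So for every atomless law on $\R$, $\Var T_n$ is bounded if and only if $\sum_j\mu_j^2<\infty$, and in that case $T_n-\E T_n\rightsquigarrow\Lambda$.

The proofs of Theorems~\ref{thm:main} and~\ref{thm:nec} do not use that $\sigma$ is uniform. They apply to any probability measure on the sphere for which almost all projections are atomless, such as a fixed finite set of directions.

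\section{Examples and local power}\label{sec:examples}

In this section $p=2$.

\begin{proposition}\label{prop:examples}
\begin{enumerate}[label=(\roman*)]
\item Every nondegenerate Gaussian law has $\SJ_2(P)=\infty$ and $\I_2(P)<\infty$. For $P=N(0,I_d)$,
\[
\Lambda=\sum_{k\ge1}\frac1k\int_{\Sd}\bigl(\xi_k(\theta)^2-1\bigr)\,d\sigma(\theta),\qquad \Var\Lambda=2\sum_{k\ge1}\frac1{k^2}\prod_{i=0}^{k-1}\frac{2i+1}{2i+d},
\]
where the $\xi_k$ are independent centered Gaussian fields with covariance $\langle\theta,\theta'\rangle^k$.
\item If $P$ has density proportional to $e^{-\|x\|^a}$ with $a\ge1$, then $\I_2(P)<\infty$ if and only if $a>8/(d+5)$.
\end{enumerate}
\end{proposition}

For $d=1$ the threshold in (ii) is the exponent $4/3$ that appears in \cite{BGU05}. It decreases with $d$, because the extreme observations in different directions are nearly independent and their effects average out. For $a=1$ the limit is normal if $d\le3$, and is the series \eqref{eq:chaos} if $d\ge4$. The two cases lead to tests that behave very differently.

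\begin{corollary}\label{cor:power}
Let $P$ be atomless and satisfy \eqref{H}, and let $0<\alpha<1$. Consider the test that rejects when $\sw_2^2(P_n,P)$ exceeds its $(1-\alpha)$-quantile under $P$. Let the sample be drawn from $(1+w/\sqrt n)P$, where $w$ is bounded, $\int w\,dP=0$ and $\int w^2dP>0$. The power converges to a limit larger than $\alpha$ if $\I_2(P)<\infty$, and to $\alpha$ if $\I_2(P)=\infty$.
\end{corollary}

\section{Confidence intervals across the diagonal}\label{sec:ci}

Now let $p=2$, and let the two samples come from laws $P$ and $Q$ that may differ. Let $\mathcal H(M)$ be the class of atomless laws, in any dimension, that satisfy \eqref{H} and $\iint\langle\theta,x\rangle^2dP\,d\sigma\le M$. For an absolute constant $M$ it contains all log-concave densities with $\E\|X\|^2\le d$. Let $\tilde q_\theta$ be the quantile function of $Q^\theta$. The average over directions of the centered transport potentials is
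\[
\phi_{P,Q}(x)=2\iint(q_\theta-\tilde q_\theta)(u)\,q_\theta'(u)\bigl(u-\one_{H_{\theta,u}}(x)\bigr)\,du\,d\sigma(\theta).
\]
Its variance under $P$ is the constant $v_{P,Q}^2$ in \eqref{eq:source}. Put $s_n^2=v_{P,Q}^2/n+v_{Q,P}^2/m$.

We use the classical method of batch means. Split each sample into $k=\lceil\log n\rceil$ batches, of sizes $\lfloor n/k\rfloor$ and $\lfloor m/k\rfloor$, discarding the remainder. Let $S_b$ be the empirical value of $\sw_2^2$ on the $b$-th pair of batches. Let $\bar S$ be the mean of the $S_b$, and let $\hat s^2=\sum_b(S_b-\bar S)^2/(k(k-1))$. With $z$ the $(1-\alpha/2)$-quantile of $N(0,1)$, define
\[
\mathcal C_n=\Bigl[\bar S-z\hat s-\frac{\log^4n}{n},\ \bar S+z\hat s+\frac{\log^4n}{n}\Bigr].
\]

\begin{theorem}\label{thm:ci}
For every $M$,
\[
\liminf_{n\to\infty}\ \inf_{d\ge1}\ \inf_{P,Q\in\mathcal H(M)}\PP\bigl(\sw_2^2(P,Q)\in\mathcal C_n\bigr)\ge1-\alpha .
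\]
Uniformly over the same set, the length of $\mathcal C_n$ is $2zs_n(1+o_{\PP}(1))+O_{\PP}(n^{-1}\log^4n)$. Along any sequence of pairs with $ns_n/\log^4n\to\infty$, the coverage tends to $1-\alpha$.
\end{theorem}

At $P=Q$ we have $s_n=0$, so the length is $O_{\PP}(n^{-1}\log^4n)$. In fixed dimension only the logarithmic factor could be improved. Indeed, samples from $N(0,I_d)$ and $N(b/\sqrt n,I_d)$ are mutually contiguous, and the squared sliced distance between these laws is $\|b\|^2/(dn)$.

\section*{Conclusion}

Under \eqref{H}, the null behavior of the sliced cost is determined by the integral $\I_p(P)$. For $p=2$ this integral also decides whether the test has local power, and the same hypothesis yields confidence intervals that do not require $P\ne Q$.

We have not found the limit laws when \eqref{H} fails. Examples are tails heavier than exponential for $p=2$, and Gaussian laws for $p>2$. In these cases we prove only the necessary conditions of Theorem~\ref{thm:nec}. The one-dimensional results of \cite{BGU05} show that other limits can then occur. Corollary~\ref{cor:power} and Theorem~\ref{thm:ci} are proved only for $p=2$.

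\appendix
\section*{APPENDIX}

The one-sample and two-sample cases are treated together. We often omit the subscript $\theta$. We write $W_1,W_2,\dots$ for the pooled observations, $g=v-u$ for the gap of a pair $(u,v)$, and $\delta(u)=\sqrt{u(1-u)/N}$.

\section{Proofs of Section~\ref{sec:setup}}

\subsection{Proof of Proposition~\ref{prop:basic}}

(i) A Poincar\'e inequality with constant $C_P$ passes to every $P^\theta$. By Muckenhoupt's criterion \cite{Muc72}, if $x_0$ is a median of $P^\theta$ and $x<x_0$ satisfies $F_\theta(x)>0$, then $F_\theta(x)\int_x^{x_0}f_\theta^{-1}\le C\,C_P$ with $C$ absolute. The symmetric bound holds for $x>x_0$. Taking $x=q_\theta(2^{-j-1})$ and $x=q_\theta(1-2^{-j-1})$ gives \eqref{H} for $p=2$. For $p<2$, H\"older's inequality then gives $\mu_j=O(2^{-j(1-p/2)})$. Log-concave densities satisfy a Poincar\'e inequality, and on the line one can take $C_P$ to be an absolute multiple of the variance \cite{Bob99}.

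(ii) By \eqref{eq:rho}, $\I_p(P)\le C\sum_{i,j}2^{-|i-j|}\mu_i\mu_j\le C\sum_j\mu_j^2$. If $d=1$, split $\mathcal B_j$ into four parts according to the signs of $\theta$ and $u-\frac12$. On each part $\rho^2\ge c$, which gives the lower bound. \qed

\subsection{Additional lemmas}

Fix $\beta,\beta'$ with $\max(0,1-p/2)<\beta<\beta'<1/2$. This is possible because $p>1$. Put $\delta_j=\max(1,\sqrt{\lambda_j})/N$.

\begin{lemma}\label{lem:envelope}
Assume \eqref{H}. For $j\ge1$ and $\ell\ge1$,
\begin{equation}\label{eq:mass}
\nu\bigl(\mathcal D_j\cap\{g\le\ell\delta_j\}\bigr)\le C\delta_j^{-1}\ell^{p+1}\min(1,\lambda_j)^{-\beta}.
\end{equation}
On $\mathcal D_j$,
\begin{equation}\label{eq:tail}
\PP(\eta>0)\le Ce^{-cg/\delta_j},\qquad\|\eta\|_2\le C\delta_je^{-cg/\delta_j}\min(1,\lambda_j)^{\beta'}.
\end{equation}
\end{lemma}

\begin{proof}
By reflection we may assume $u\le1-v$, so that $2^{-j-1}<u\le2^{-j}$.

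Suppose first that $\ell\delta_j\le2^{-j-3}$. Then $\delta_j=(2^{-j}/N)^{1/2}$. Every pair in \eqref{eq:mass} lies in one of the intervals $[2^{-j-1}+i\ell\delta_j,\,2^{-j-1}+(i+2)\ell\delta_j]$ that start in $[2^{-j-1},2^{-j}]$. These intervals have bounded overlap and lie in $[2^{-j-1},\frac542^{-j}]$. By \eqref{eq:triangle} and \eqref{H}, the mass is at most $CN^{p/2}(\ell\delta_j)^{p-1}2^{jp/2}=C\ell^{p-1}/\delta_j$.

Otherwise put $b=2^{-j}+\ell\delta_j$. Then $b\ge\delta_j$ and $Nb\le C\ell^2$. The pairs lie in $[2^{-j-1},\min(b,1-2^{-j-1})]$. Up to endpoints, this interval is covered by the ranges of the blocks $\mathcal B_i$ with $i\le j$ and $b2^i\ge1/2$. By \eqref{H} and H\"older's inequality, the variation of $q_\theta$ over such a range has $L^p(\sigma)$ norm at most
\[
C2^{i(1/p-1/2)}\le Cb^{1/2-1/p}(b2^i)^{\beta/p}.
\]
Summing over $i$ and using \eqref{eq:triangle}, we bound the mass by
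\[
CN^{p/2}b^{p/2-1}(b2^j)^\beta=Cb^{-1}(Nb)^{p/2+\beta}\lambda_j^{-\beta}.
\]
This proves \eqref{eq:mass}.

If $\eta>s\ge0$, then one of $|A(u)-u|$, $|A(v)-v|$, $|B(u)-u|$, $|B(v)-v|$ exceeds $t=(s+g)/4$. Since $v\le2^{-j}+4t$, Bernstein's inequality gives
\[
\PP(\eta>s)\le8\exp\bigl(-c\min(N2^jt^2,Nt)\bigr)\le Ce^{-c(s+g)/\delta_j}.
\]
This proves \eqref{eq:tail} for $\lambda_j\ge1$, and its first part in general. If $\lambda_j<1$, we also use $\eta\le A(u)+B(u)$. The binomial moment bound gives $\|A(u)\|_{1/\beta'}\le C\lambda_j^{\beta'}/N$. The same holds for $B(u)$, by Jensen's inequality and $m\ge n$. H\"older's inequality then yields $\|\eta\|_2\le C\delta_j\lambda_j^{\beta'}\PP(\eta>0)^{1/2-\beta'}$.
\end{proof}

Summing \eqref{eq:mass} over integer values of $\ell$ shows that, for each fixed $c>0$ and all $\ell\ge0$,
\begin{equation}\label{eq:env}
\int_{\mathcal D_j\cap\{g\ge\ell\delta_j\}}\delta_je^{-cg/\delta_j}\,d\nu\le Ce^{-c\ell/2}\min(1,\lambda_j)^{-\beta}.
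\end{equation}
Proposition~\ref{prop:blocks} follows from \eqref{eq:tail}, \eqref{eq:env} and Minkowski's inequality, with exponent $c=\beta'-\beta$. Note that this proof applies to any family of increasing, locally absolutely continuous functions $q_\theta$ that satisfies \eqref{H}.

The next lemma is the tensorization of maximal correlation \cite{Wit75}.

\begin{lemma}\label{lem:maxcorr}
If $U$ is a function of $(\one_{H_{h_i}}(W_i))_i$ and $U'$ is a function of $(\one_{H_{h_i'}}(W_i))_i$, then $|\Cov(U,U')|\le\max_i|\rho(h_i,h_i')|\,\|U\|_2\|U'\|_2$.
\end{lemma}

\begin{proof}
Expand $U$ in the orthonormal basis $\prod_{i\in S}e_{h_i}(W_i)$, and $U'$ in the corresponding basis. Elements with different index sets are orthogonal. Two elements with the same index set $S$ have inner product $\prod_{i\in S}\rho(h_i,h_i')$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Proofs of Section~\ref{sec:limits}}

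\subsection{Proof of Proposition~\ref{prop:reduction}}

\textbf{Construction.} Let $\tau(u)=N^{1/4}\int_0^u(y(1-y))^{-3/4}dy$, so that $\min(\tau(u),\tau(1)-\tau(u))\asymp(N\bar u)^{1/4}$. For $t\in\mathcal T=[L,\tau(1)-L-1]$ consider the window $I_t=\{u:t\le\tau(u)\le t+1\}$, with left endpoint $a_t$. For $u\in I_t$,
\begin{equation}\label{eq:window}
\bar u\asymp\bar a_t,\qquad N\bar u\ge cL^4,\qquad|I_t|\asymp\bar u\,(N\bar u)^{-1/4}.
\end{equation}
Let $q^t$ agree with $q$ on $I_t$ and be constant on each side of it. For $h=(\theta,a_t)$ define
\begin{equation}\label{eq:Psi}
\Psi_h(z)=\int_{u,v\in I_t}\bigl(\delta(a_t)|z|-g\bigr)_+\,d\nu_\theta=N^{p/2}\int_\R\bigl|q^t(y+\delta(a_t)z)-q^t(y)\bigr|^p\,dy .
\end{equation}
The two expressions agree by \eqref{eq:triangle} and Fubini's theorem. Since $q$ is strictly increasing, $\Psi_h(1)>0$. Put $\psi_h=\Psi_h/\Psi_h(1)$, and let $\gamma$ be the image of $\Psi_{(\theta,a_t)}(1)\,dt\,d\sigma(\theta)$ under $(\theta,t)\mapsto(\theta,a_t)$.

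Let $\pi(u,v)\in[0,1]$ be the Lebesgue measure of $\{t\in\mathcal T:u,v\in I_t\}$. Call a pair \emph{central} if $\tau(u)\ge L+1$ and $\tau(v)\le\tau(1)-L-1$. Define $\ext$ as the integral of $(1-\pi)\eta$ with respect to $\nu$ over the non-central pairs.

\medskip\noindent\textbf{(i)} The first expression in \eqref{eq:Psi} shows that $\Psi_h$ is even and convex and vanishes at $0$. The second shows that $\Psi_h^{1/p}$ is subadditive, so $\psi_h(z)\le\lceil|z|\rceil^p$. It also gives $\Psi_h(1)\le(a_t(1-a_t))^{p/2}\int_{I_t}(q')^p$. By \eqref{eq:window}, for every function $\chi\ge0$,
\begin{equation}\label{eq:dom}
\int\chi\,d\gamma\le C\int\Bigl(\int_{\{t\in\mathcal T:\,u\in I_t\}}\chi(\theta,a_t)\,dt\Bigr)d\mu(\theta,u).
\end{equation}
The inner domain has measure at most $1$. Hence $\gamma(\mathcal B_j)\le C$.

\medskip\noindent\textbf{(ii)} A central pair in $\mathcal D_j$ has $\lambda_j\ge cL^4$ and
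\[
1-\pi\le\tau(v)-\tau(u)\le C(g/\delta_j)\lambda_j^{-1/4}.
\]
By \eqref{eq:tail} and \eqref{eq:env}, the integral of $(1-\pi)\eta$ over central pairs has $L^2$ norm at most $C\sum_{\lambda_j\ge cL^4}\lambda_j^{-1/4}\le C/L$.

It remains to compare $\int\pi\eta\,d\nu=\int_{\mathcal T}\int_{u,v\in I_t}\eta\,d\nu\,dt$ with $\widetilde T$. The latter is the same integral with $\eta$ replaced by
\[
\tilde\eta=\bigl(|A(a_t)-B(a_t)|-g\bigr)_+=\bigl(A(a_t)-B(a_t)-g\bigr)_++\bigl(B(a_t)-A(a_t)-g\bigr)_+ .
\]
The difference $|\eta-\tilde\eta|$ is bounded by the sum of the absolute values of four centered empirical masses of subintervals of $I_t$. Since $N|I_t|\ge c$, each of them has $L^4$ norm at most $C(|I_t|/N)^{1/2}\le C\delta_j\lambda_j^{-1/8}$ for pairs in $\mathcal D_j$. The difference vanishes unless $\eta+\tilde\eta>0$. By \eqref{eq:tail} and Bernstein's inequality, this event has probability at most $Ce^{-cg/\delta_j}$. Thus
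\[
\|\eta-\tilde\eta\|_2\le C\lambda_j^{-1/8}\delta_je^{-cg/\delta_j}.
\]
By \eqref{eq:env}, the total error is at most $C\sum_{\lambda_j\ge cL^4}\lambda_j^{-1/8}\le CL^{-1/2}$.

\medskip\noindent\textbf{(iii)} Fix $z$. For a function $\chi$ on $\Sd\times(0,1)$ put
\[
\mathcal N_n\chi(\theta,a)=\Bigl(\tau'(a)\int_\R\Bigl|\frac1{\delta(a)}\int_y^{y+\delta(a)z}\chi(\theta,u)\one_{I_{\tau(a)}}(u)\,du\Bigr|^pdy\Bigr)^{1/p}.
\]
This operator is sublinear. For large $n$ it maps $L^p(\{\bar u\ge\varepsilon/2\})$ to $L^p(\{\bar a\ge\varepsilon\})$ with norm at most $|z|$. We have $\tau'(a)|I_{\tau(a)}|\to1$ and $\delta(a)/|I_{\tau(a)}|\to0$, uniformly on $\{\bar a\ge\varepsilon\}$. Hence $\mathcal N_n\chi\to|z||\chi|$ uniformly if $\chi$ is continuous. By density, the convergence holds in $L^p$ for $\chi=q'$. Therefore
\[
\tau'(a)\Psi_{(\theta,a)}(z)\to|z|^p(a(1-a))^{p/2}q_\theta'(a)^p\quad\text{in }L^1(\{\bar a\ge\varepsilon\}),
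\]
and the $L^1$ norms are $O(|z|^p)$, uniformly in $n$. Taking $z=1$ gives convergence in total variation. Integrating against the standard normal law gives convergence of the Gaussian integrals in $L^1$. They are bounded in $L^4$ by (i), so they converge in $L^2$.

The bound on $\gamma\{\bar u<\varepsilon\}$ follows from \eqref{eq:dom}. For $u\in I_t$, $h=(\theta,a_t)$ and $h'=(\theta,u)$ we have
\[
\|e_h\otimes e_h-e_{h'}\otimes e_{h'}\|^2=2-2\rho(h,h')^2=\frac{2(u-a_t)}{u(1-a_t)}\le C(N\bar u)^{-1/4}.
\]
Use \eqref{eq:dom} and the monotonicity of $\|\cdot\|_*$, and then replace $h$ by $h'$. By \eqref{H}, the replacement costs at most $C\sum_{\lambda_j\ge cL^4}\lambda_j^{-1/8}\le CL^{-1/2}$. This gives the last bound in (iii).

\medskip\noindent\textbf{(iv)} Non-central pairs have $\lambda_j\le CL^4$, so $\|\ext\|_2$ is bounded by Proposition~\ref{prop:blocks}. By reflection it suffices to treat pairs with $u\le1-v$. Let $J=[1/(RN),R/N]$. If $u$ and $v$ are not both in $J$, then either $\lambda_j<2/R$ or $g\ge(R-CL^4)/N$. By \eqref{eq:tail} and \eqref{eq:env}, the contribution of such pairs tends to $0$ in $L^2$ as $R\to\infty$, uniformly in $n$. So we fix $R$ and keep only pairs with $u,v\in J$. Constants may now depend on $R$, and we write $\mu(J)$ for $\mu(\Sd\times J)$. By \eqref{H}, $\mu(J)\le C$.

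Each of the two terms of $\eta$ has $L^2$ norm at most $C/N$. It depends on one half-space indicator of each observation. Lemma~\ref{lem:maxcorr} gives
\[
\bigl|\Cov\bigl(\eta(\theta,u,v),\eta(\theta',u',v')\bigr)\bigr|\le\frac C{N^2}\sum_{a\in\{u,v\}}\ \sum_{a'\in\{u',v'\}}\bigl|\rho\bigl((\theta,a),(\theta',a')\bigr)\bigr| .
\]
Let $\Delta_\theta$ be the increment of $q_\theta$ over $J$. The $(\theta,u)$-marginal and the $(\theta,v)$-marginal of $\nu/N$, restricted to $u,v\in J$, are both bounded by $p\bar\nu$, where
\[
d\bar\nu=\bigl(N^{-1/2}q_\theta'(a)\bigr)\bigl(N^{1/2}\Del{}_\theta\bigr)^{p-1}\one_J(a)\,da\,d\sigma(\theta).
\]
On $J$, the $p$-th power of $N^{-1/2}q'_\theta$ is comparable to the density of $\mu$. Also $\iint_J(N^{1/2}\Delta_\theta)^p\,da\,d\sigma\le C\mu(J)$, by \eqref{eq:triangle}. H\"older's inequality therefore bounds the mean of the remaining part of $\ext$ by $C\mu(J)$, and its variance by
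\[
C\iint|\rho|\,d\bar\nu\,d\bar\nu\le C\Bigl(\iint_{a,a'\in J}|\rho|^p\,d\mu\,d\mu\Bigr)^{1/p}.
\]
The interval $J$ shrinks to $0$ as $n\to\infty$. If $\SJ_p(P)<\infty$, then $\mu(J)\to0$. If $\I_p(P)<\infty$, then $\iint_{a,a'\in J}\rho^2\,d\mu\,d\mu\to0$. Since $|\rho|\le1$ and $\mu(J)\le C$, the same holds with $|\rho|^p$ in place of $\rho^2$. \qed

\subsection{Proof of Proposition~\ref{prop:invariance}}

Write $\G_n e_h=\sum_ic_ie_h(W_i)$, where $c_i=\sqrt N/n$ for the first sample and $c_i=-\sqrt N/m$ for the second. Then $\sum c_i^2=1$ and $\sum|c_i|^3\le N^{-1/2}$. In law, $\G=\sum_ic_i\G^{(i)}$ with independent copies $\G^{(i)}$. We exchange $W_i$ for $\G^{(i)}$, one index at a time. On the support of $\gamma$ we have $|c_ie_h|\le C$. By Rosenthal's inequality, every mixed partial sum $S_h$ therefore has moments of each order bounded uniformly.

Convexity gives $|\psi_h'(z)|\le\psi_h(|z|+1)\le(2+|z|)^p$. Let $\hat\psi_h$ be the convolution of $\psi_h$ with a smooth compactly supported kernel of width $\epsilon_h=(N\bar u)^{-1/8}$. Then
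\[
|\hat\psi_h-\psi_h|(z)\le C\epsilon_h(1+|z|)^p,\qquad|\hat\psi_h^{(l)}(z)|\le C\epsilon_h^{1-l}(1+|z|)^p\quad(l=1,2,3).
\]
Replacing $\psi_h$ by $\hat\psi_h$ changes $\widetilde T$ and $\Gamma$ by at most $C\int\epsilon_h\,d\gamma\le CL^{-1/2}$ in $L^1$.

Consider the $i$-th exchange. Let $(y_h,y)$ be either $c_i(e_h(W_i),w(W_i))$ or $c_i(\G^{(i)}e_h,\G^{(i)}w)$. It is independent of the sums $(S_h,S)$ of the other terms. Expand
\[
t\mapsto\varphi\Bigl(r^{-1}\int\hat\psi_h(S_h+ty_h)\,d\gamma,\ S+ty\Bigr)
\]
to second order at $t=0$. The terms of order at most two have the same expectation for both choices, because means and covariances agree. For $0\le t\le1$ the third derivative is at most $C\bigl((V_1+|y|)^3+(V_1+|y|)V_2+V_3\bigr)$, where
\[
V_l=r^{-1}\int\epsilon_h^{1-l}(1+|S_h|+|y_h|)^p|y_h|^l\,d\gamma .
\]
For each fixed $k$ we have $\E(1+|y_h|)^k|y_h|^3\le C|c_i|^3\bar u^{-1/2}$. Minkowski's inequality and independence give
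\[
\|V_l\|_{3/l}\le\frac Cr\bigl(|c_i|N^{1/6}\bigr)^l\int(N\bar u)^{(l-1)/8-l/6}\,d\gamma\le\frac Cr\bigl(|c_i|N^{1/6}\bigr)^lL^{-2/3}.
\]
The last step holds because the exponent is at most $-1/6$ and $\gamma(\mathcal B_j)\le C$. Also $\|y\|_3\le C|c_i|$. By H\"older's inequality, the $i$-th exchange costs at most $C|c_i|^3\bigl(N^{1/2}L^{-2/3}/r+1\bigr)$. Summing over $i$ proves the first bound.

For the variances, fix $h,h'$ with $\bar u\le\bar u'$, and smooth both $\psi_h$ and $\psi_{h'}$ at width $\epsilon=(N\bar u)^{-1/8}$. The third derivatives of the product are at most $C\epsilon^{-2}(1+|z|+|z'|)^{2p}$. The same exchange shows that $\Cov(\psi_h(Z_n(h)),\psi_{h'}(Z_n(h')))$ differs from its Gaussian counterpart by at most
\[
C\epsilon+C\epsilon^{-2}(N\bar u)^{-1/2}\le C(N\bar u)^{-1/8}.
\]
Both covariances are also at most $C|\rho(h,h')|\le C(\bar u/\bar u')^{1/2}$ in absolute value. This follows from Lemma~\ref{lem:maxcorr} for the first and from Hermite expansion for the second. So their difference is at most $C(N\bar u)^{-1/16}(\bar u/\bar u')^{1/4}$. Integrating with respect to $\gamma\otimes\gamma$, block by block, gives $CL^{-1/4}$. \qed

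\subsection{Proof of Theorem~\ref{thm:main}}

Expand $\psi_h=\sum_ka_k(h)\mathsf h_k$ in the orthonormal Hermite polynomials. Only even $k$ occur. Let $\zeta\sim N(0,1)$. By Proposition~\ref{prop:reduction}(i), Gaussian integration by parts and convexity,
\[
\sum_kk\,a_k(h)^2=\E\psi_h'(\zeta)^2\le C,\qquad\sqrt2\,a_2(h)=\E\,\zeta\psi_h'(\zeta)\ge\E\psi_h(\zeta)\ge\PP(|\zeta|\ge1).
\]
The $k$-th chaos component of $\Gamma$ has variance $\iint a_k(h)a_k(h')\rho^k\,d\gamma\,d\gamma$. Hence
\begin{equation}\label{eq:var}
c\|\gamma\|_*^2\le\Var\Gamma\le C\|\gamma\|_*^2,
\end{equation}
and the components of order greater than $k$ have total variance at most $C\|\gamma\|_*^2/k$. These bounds also hold for every restriction of $\gamma$.

\medskip\noindent\textbf{(a)} Split $\Gamma$ at $\bar u=\varepsilon$. Apply Proposition~\ref{prop:reduction}(iii), and use \eqref{eq:var} for the part $\bar u<\varepsilon$. Since $\|\mu\one_{\bar u<C\varepsilon}\|_*\to0$ as $\varepsilon\to0$, we get
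\[
\limsup_n\|\Gamma-\E\Gamma-\Lambda\|_2\le CL^{-1/2}.
\]
By parts (ii) and (iv) of the same proposition,
\[
\limsup_n\|(T_n-\E T_n)-(\widetilde T-\E\widetilde T)\|_2\le CL^{-1/2}.
\]
Proposition~\ref{prop:invariance} with $r=1$ compares the means, variances and laws of $\widetilde T$ and $\Gamma$, jointly with the linear statistic. Letting $L\to\infty$ proves the asserted convergences. Finally, $\I_p(P)>0$. Indeed, some $\mu_j$ is positive, and the operator $\int_{\mathcal B_j}e_h\otimes e_h\,d\mu$ has trace $\mu_j$, so it is not zero.

\medskip\noindent\textbf{(b)} Take $L=1$ and $r^2=\Var\Gamma$. By Proposition~\ref{prop:reduction}(iii), $\liminf\|\gamma\|_*\ge\|\mu\one_{\bar u\ge\varepsilon}\|_*$ for every $\varepsilon>0$. So $r\asymp\|\gamma\|_*\to\infty$. By \eqref{eq:rho} and the bound $\gamma(\mathcal B_j)\le C$,
\begin{equation}\label{eq:schur}
\sup_h\int|\rho(h,h')|\,d\gamma(h')\le C .
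\end{equation}
Only $O(\log n)$ blocks carry mass, so $r^2\le C\log n$.

We use the following theorem \cite[Theorem 6.3.1]{NP12}. Consider a sequence of centered square-integrable functionals of $\G$. Suppose that the variance of each chaos component converges, and that the total variance of the components of order greater than $k$ tends to $0$ as $k\to\infty$, uniformly along the sequence. Suppose also that, for each $k\ge2$ and $1\le i\le k-1$, the $i$-th contraction of the $k$-th kernel with itself tends to $0$ in norm. Then the sequence converges in law to a centered normal variable with the limiting variance.

We apply it to $(\Gamma-\E\Gamma)/r+\G w$, as in the modern proof of the Breuer--Major theorem. The first condition holds along a subsequence of any given subsequence. The second was checked after \eqref{eq:var}. The $k$-th kernel of $\Gamma$ is a multiple of $\int a_k(h)e_h^{\otimes k}d\gamma$. Write $\rho_{ab}=\rho(h_a,h_b)$, and let $\mathsf R$ be the operator on $L^2(\gamma)$ with kernel $|\rho|$. The squared norm of the $i$-th contraction is at most
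\[
C_k\int|\rho_{12}|^i|\rho_{34}|^i|\rho_{13}|^{k-i}|\rho_{24}|^{k-i}\,d\gamma^{\otimes4}\le C_k\operatorname{tr}\mathsf R^4\le C_k\|\mathsf R\|_{\rm op}^2\|\gamma\|_*^2 .
\]
By \eqref{eq:schur} and Schur's test, $\|\mathsf R\|_{\rm op}\le C$. After division by $r^4$ the bound is $O(r^{-2})$, which tends to $0$. Since $\Gamma$ has no first chaos component, the limiting variance is $1+\int w^2dP$. This holds for every multiple of $w$, so $((\Gamma-\E\Gamma)/r,\G w)$ converges to a pair of independent normal variables.

Proposition~\ref{prop:invariance} transfers this to $\widetilde T$ and gives $\Var\widetilde T=r^2+O(1)$. Finally, $\|T_n-\widetilde T\|_2=O(1)=o(r)$ by Proposition~\ref{prop:reduction}. \qed

\subsection{Proof of Theorem~\ref{thm:nec}}

\textbf{Sufficiency in (a).} If $\SJ_p(P)<\infty$, then \eqref{H} holds and $\I_p(P)\le\SJ_p(P)^2$. By Proposition~\ref{prop:reduction}(iii), $\E\Gamma\to\E|\zeta|^p\,\SJ_p(P)$ for each $L$. Parts (ii) and (iv) of that proposition and Proposition~\ref{prop:invariance} show, on letting $L\to\infty$, that $\E T_n$ has the same limit. Now apply Theorem~\ref{thm:main}(a).

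\medskip\noindent\textbf{A lower bound for $\nu$.} Fix $\varepsilon>0$ and let $\mathcal E=\{\bar u\ge\varepsilon,\ g\le\delta(u)\}$. Let $\mu_n^\varepsilon$ be the $(\theta,u)$-marginal of $\delta(u)\one_{\mathcal E}\,d\nu$. It is finite for large $n$, because quantiles of levels bounded away from $0$ and $1$ are bounded uniformly in $\theta$. In the coordinates $(\theta,x)$, with $u=F_\theta(x)$, it has density
\[
p\,(u(1-u))^{p/2}\Bigl(\frac{y_n-x}{\delta(u)}\Bigr)^{p-1}\one_{\bar u\ge\varepsilon},\qquad y_n=\sup\{y:F_\theta(y)\le u+\delta(u)\}.
\]
At every point of differentiability of $F_\theta$ we have $(y_n-x)/\delta(u)\to1/f_\theta(x)\in(0,\infty]$. Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\liminf_n\|\mu_n^\varepsilon\|_{\rm TV}\ge p\,\mu\{\bar u\ge\varepsilon\},\qquad\liminf_n\|\mu_n^\varepsilon\|_*\ge p\,\|\mu\one_{\bar u\ge\varepsilon}\|_* ,
\end{equation}
where $\|\cdot\|_{\rm TV}$ is the total mass.

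\medskip\noindent\textbf{Necessity in (a).} On $\mathcal E$ we have $\eta\ge\delta(u)$ whenever $A(u)\ge u+2\delta(u)$ and $B(v)\le v$. By the Berry--Esseen theorem, for $n\ge n_0(\varepsilon)$ this event has probability at least an absolute constant $c_0>0$. The variable $\int_{\mathcal E}\delta(u)\one_{\eta\ge\delta(u)}\,d\nu$ is at most $T_n$. It takes values in $[0,\|\mu_n^\varepsilon\|_{\rm TV}]$, and its mean is at least $c_0\|\mu_n^\varepsilon\|_{\rm TV}$. Therefore
\[
\PP\bigl(T_n\ge c_0\|\mu_n^\varepsilon\|_{\rm TV}/2\bigr)\ge c_0/2 .
\]
If $T_n$ is tight, then $\limsup_n\|\mu_n^\varepsilon\|_{\rm TV}$ is bounded independently of $\varepsilon$. By \eqref{eq:fatou}, $\SJ_p(P)<\infty$.

\medskip\noindent\textbf{(b)} We may assume $T_n\in L^2$. Let $\kappa\in L^2(P\otimes P)$ be the kernel of the Hoeffding component of $T_n$ in the variables $(X_1,X_2)$. Then $\Var T_n\ge\binom n2\|\kappa\|^2$.

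Conditionally on the second sample, each of the two terms of $\eta$ is a convex function $\Phi$ of one count $nP_n(H_h)$, with $h=(\theta,a)$ and $a\in\{u,v\}$. It contributes to $\kappa$ the kernel $e_h\otimes e_h$ multiplied by
\[
a(1-a)\,\E\bigl[\Phi(S+2)-2\Phi(S+1)+\Phi(S)\bigr]\ge0,\qquad S\sim\operatorname{Bin}(n-2,a).
\]
For the term $(A(u)-B(v))_+$, the second difference equals $n^{-1}(1-|S+1-nB(v)|)_+$. On $\mathcal E$, for $n\ge n_0(\varepsilon)$, Chebyshev's inequality gives $|nB(v)-nu|\le C\sqrt{nu(1-u)}$ with probability at least $1/2$. By the local limit theorem for the binomial law, the multiplier is then at least $c\,\delta(u)/n$, with $c$ absolute.

Thus $\kappa=(c/n)\kappa_0+\kappa_1$, where $\kappa_0=\int e_h\otimes e_h\,d\mu_n^\varepsilon$ is bounded and $\kappa_1$ is a positive mixture of kernels $e_h\otimes e_h$. As $\rho^2\ge0$, we have $\langle\kappa_1,\kappa_0\rangle\ge0$. Hence $\|\kappa\|\ge(c/n)\|\mu_n^\varepsilon\|_*$. Apply \eqref{eq:fatou} and let $\varepsilon\to0$. \qed

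\section{Proofs of Section~\ref{sec:examples}}

\subsection{Proof of Proposition~\ref{prop:examples}}

In this proof the constants may depend on $P$.

(i) For a Gaussian law, $\bar u\,q_\theta'(u)\asymp(\log(1/\bar u))^{-1/2}$. So $\mu_j\asymp1/j$, and the first claim follows from Proposition~\ref{prop:basic}(ii). Let $P=N(0,I_d)$, and let $f$ be the standard normal density on $\R$. The identity $\int_{-\infty}^x\mathsf h_kf=-k^{-1/2}\mathsf h_{k-1}(x)f(x)$ gives
\[
K=\sum_{k\ge1}\frac1k\int\mathsf h_k(\langle\theta,\cdot\rangle)\otimes\mathsf h_k(\langle\theta,\cdot\rangle)\,d\sigma(\theta).
\]
Take $\xi_k(\theta)=\G\,\mathsf h_k(\langle\theta,\cdot\rangle)$. These fields are independent, with covariance $\langle\theta,\theta'\rangle^k$. The variance formula follows from the even moments of $\langle\theta,\theta'\rangle$ under $\sigma\otimes\sigma$.

(ii) By symmetry it suffices to consider half-spaces $H=\{\langle\theta,x\rangle>t\}$ with $t\ge0$. Write $P(H)=e^{-y}$. Laplace's method gives, for $t\ge1$,
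\[
f_\theta(t)\asymp t^{(d-1)(1-a/2)}e^{-t^a},\qquad f_\theta(t)/P(H)\asymp t^{a-1}.
\]
Hence $y\asymp1+t^a$ and $d\mu\asymp y^{2/a-2}dy\,d\sigma$. The product term in the covariance contributes $O(e^{-(y+y')/2})$ to $\rho$, and this is square integrable. So $\I_2(P)$ is finite if and only if $\tilde\rho=P(H\cap H')e^{(y+y')/2}$ is square integrable.

Let $\vartheta$ be the angle between $\theta$ and $\theta'$. Clearly $\tilde\rho\le e^{-|y-y'|/2}$. If $\vartheta<\pi$, then $H\cap H'$ lies in a half-space at distance $(t+t')/(2\cos(\vartheta/2))$ from the origin; if $\vartheta=\pi$ it is empty. The estimate of the hazard rate gives $\tilde\rho\le Ce^{|y-y'|/2-cy\vartheta^2}$. A weighted geometric mean of the two bounds yields
\[
\tilde\rho\le Ce^{-|y-y'|/4-cy\vartheta^2}.
\]
Conversely, let $y$ be large, $|y-y'|\le1$ and $\vartheta\le y^{-1/2}$. For a large constant $C$, the set $H\cap H'$ contains all $x$ with
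\[
Ct^{1-a}\le\langle\theta,x\rangle-t\le(C+1)t^{1-a},\qquad\|x-\langle\theta,x\rangle\theta\|\le t^{1-a/2}.
\]
This cylinder has probability comparable to $e^{-y}$, so $\tilde\rho\ge c$. Therefore $\I_2(P)<\infty$ if and only if $\int_1^\infty y^{4/a-4-(d-1)/2}\,dy<\infty$, that is, if and only if $a>8/(d+5)$. \qed

\subsection{Proof of Corollary~\ref{cor:power}}

Under $P$, the log-likelihood ratio is $\G_nw-\frac12\int w^2dP+o_{\PP}(1)$. Combine the joint convergence in Theorem~\ref{thm:main} with Le Cam's third lemma. If $\I_2(P)=\infty$, the standardized statistic has the limit $N(0,1)$ under the alternative too, so the power tends to $\alpha$.

If $\I_2(P)<\infty$, the limit of $T_n-\E T_n$ under the alternative, with the null centering, is $\sum_i\kappa_i((\zeta_i+w_i)^2-1)$. Here $w_i$ are the coordinates of $w$ along the eigenfunctions of $K$. Suppose that $\sum\kappa_iw_i^2=\int(\int we_h\,dP)^2d\mu$ is zero. Then almost every projection of the signed measure $wP$ vanishes. Its Fourier transform vanishes too, so $w=0$ in $L^2(P)$, a contradiction. Thus some $w_i\ne0$.

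For every $i$ and $x>0$ we have $\PP((\zeta_i+w_i)^2>x)\ge\PP(\zeta_i^2>x)$, with strict inequality if $w_i\neq0$. The law of $\Lambda$ is atomless and its support is an interval, so the centered critical values converge to its $(1-\alpha)$-quantile. Conditioning on the other terms of the series shows that the limiting power exceeds $\alpha$. \qed

\section{Proofs of Section~\ref{sec:ci}}

\begin{lemma}\label{lem:linear}
Let $P,Q\in\mathcal H(M)$ and $2\le n\le m$, and let $Q_m$ be the empirical measure of the second sample. Then
\[
\sw_2^2(P_n,Q_m)-\sw_2^2(P,Q)=\int\phi_{P,Q}\,dP_n+\int\phi_{Q,P}\,dQ_m+R,\qquad\|R\|_2\le\frac{C\log n}n .
\]
Moreover, $\int\phi_{P,Q}\,dP=0$ and $\|\phi_{P,Q}\|_{L^r(P)}\le Cr^2$ for $r\ge2$.
\end{lemma}

\begin{proof}
Put $D=q-\tilde q$ and $\bar q=q+\tilde q$. By \eqref{H} and the moment bound, the supremum of $|D_\theta|$ over the range of $\mathcal B_j$ has $L^2(\sigma)$ norm at most $Cj$. Also $\|\one_{H_h}-u\|_r\le C\bar u^{1/r}$. The inequalities of Minkowski and Cauchy--Schwarz give $\|\phi_{P,Q}\|_r\le C\sum_jj2^{-j/r}\le Cr^2$. The mean is zero by Fubini's theorem.

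Fix $\theta$, and let $A$ and $B$ be the uniform empirical distribution functions of the two samples in that direction. Put $\xi=q\circ A^{-1}-q$ and $\tilde\xi=\tilde q\circ B^{-1}-\tilde q$. The difference of the one-dimensional costs is
\[
2\int D\xi-2\int D\tilde\xi+\int(\xi-\tilde\xi)^2 .
\]
By Fubini's theorem, $\int D\xi=\int q'(u)\int_{A(u)}^uD(t)\,dt\,du$. Replacing $D(t)$ by $D(u)$ gives the linear term. Since $|D(t)-D(u)|\le|\bar q(t)-\bar q(u)|$ and $q'\le\bar q'$, the error is at most
\[
\iint_{u<v}\bar q'(u)\bar q'(v)\bigl[(A(u)-v)_++(u-A(v))_+\bigr]du\,dv=\frac12\int(\bar q\circ A^{-1}-\bar q)^2 .
\]
The same argument applies to $\tilde\xi$. Hence
\[
|R|\le3\iint\bigl[(\bar q\circ A^{-1}-\bar q)^2+(\bar q\circ B^{-1}-\bar q)^2\bigr]du\,d\sigma .
\]
The family $\bar q_\theta$ satisfies \eqref{H} with constant $4M$. Apply the one-sample case of Proposition~\ref{prop:blocks} to each of the two terms.
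\end{proof}

\subsection{Proof of Theorem~\ref{thm:ci}}

It suffices to argue along an arbitrary sequence of dimensions and of pairs in $\mathcal H(M)$. By Lemma~\ref{lem:linear},
\[
S_b=\sw_2^2(P,Q)+\Xi_b+R_b,\qquad\|R_b\|_2\le Cn^{-1}\log^2n,
\]
where the $\Xi_b$ are i.i.d.\ centered linear statistics with $\Var\Xi_b=ks_n^2(1+o(1))$. The terms $R_b$ change both $\bar S$ and $\hat s$ by $O_{\PP}(n^{-1}\log^2n)$. Passing to subsequences, we have two cases.

If $s_n\le n^{-1}\log^3n$, then $\bar S-\sw_2^2(P,Q)$ and $\hat s$ are both $O_{\PP}(n^{-1}\log^3n)$. The coverage tends to $1$, and the length is $O_{\PP}(n^{-1}\log^4n)$.

Suppose that $s_n>n^{-1}\log^3n$. Apply the moment bound of Lemma~\ref{lem:linear} with $r=10\log n$, and truncate at a large multiple of $\log^2n$. This gives
\[
\E\phi^4\le C(\log^4n)\,\E\phi^2+Cn^{-9}
\]
for both potentials $\phi$. Hence the fourth moments of the independent summands of $\Xi_b$ add up to at most
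\[
Cn^{-2}(\log^6n)\Var\Xi_b+Cn^{-9}.
\]
This is $o((\Var\Xi_b)^2)$, because $\Var\Xi_b\ge cn^{-2}\log^7n$. So $\Xi_b$ has bounded kurtosis. Since $k\to\infty$, Lyapunov's theorem and Chebyshev's inequality give
\[
\frac{\bar S-\sw_2^2(P,Q)}{s_n}\rightsquigarrow N(0,1),\qquad\frac{\hat s}{s_n}\to1\ \text{ in probability}.
\]
Here we used that the contribution of the $R_b$ is $o_{\PP}(s_n)$. All three assertions follow. \qed

\providecommand{\Del}{\Delta}
\end{document}
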